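\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tV}{\widetilde V}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[The optimal range of exponents for a critical Hamiltonian system]
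{Positive solutions of a critical Hamiltonian system with a potential: the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of the system
\[
-\Delta u+V(|y'|,y'')u=v^p,\qquad -\Delta v+V(|y'|,y'')v=u^q\qquad\text{in }\R^N,
\]
where $p\le q$ lie on the critical hyperbola and $V\geq0$ is bounded. Guo, Xuanyuan and Yuan obtained infinitely many solutions from a stable critical point of $r^2V(r,y'')$ when $N\ge5$ and $p>\frac N{N-2}$, with $p>2$ if $N=5$. We determine the exact range in which such a critical point produces positive solutions. If $N\ge4$ and $p\ge\frac4{N-2}$, there are infinitely many, with unbounded energy. For every other point of the hyperbola there is a smooth positive potential satisfying the same hypothesis for which no positive solution of finite energy exists. In the first range we also characterize the radial potentials that admit a positive solution.
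\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Hamiltonian elliptic system
\begin{equation}\label{main}
\begin{cases}
-\Delta u+V(|y'|,y'')u=|v|^{p-1}v&\text{in }\R^N,\\
-\Delta v+V(|y'|,y'')v=|u|^{q-1}u&\text{in }\R^N,
\end{cases}
\end{equation}
where $N\ge3$, $y=(y',y'')\in\R^2\times\R^{N-2}$, and the exponents $p,q>0$ satisfy
\begin{equation}\label{hyp}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N .
\end{equation}
We order them so that $p\le q$. Thus $\frac2{N-2}<p\le\frac{N+2}{N-2}$ and $pq>1$. Throughout, $V\in C^1(\R^N)$ is bounded and nonnegative, and depends only on $r=|y'|$ and $y''$.

System \eqref{main} is the Euler--Lagrange system of the strongly indefinite functional
\[
I(u,v)=\int_{\R^N}\Big(\nabla u\cdot\nabla v+Vuv-\frac{|v|^{p+1}}{p+1}-\frac{|u|^{q+1}}{q+1}\Big).
\]
A classical solution is said to have \emph{finite energy} if $|\nabla u||\nabla v|$, $V|uv|$, $|v|^{p+1}$ and $|u|^{q+1}$ are integrable. This is the case for solutions in the space
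\[
X=\big(\dot W^{2,\frac{p+1}p}(\R^N)\cap L^2(V\,dy)\big)\times\big(\dot W^{2,\frac{q+1}q}(\R^N)\cap L^2(V\,dy)\big),
\]
which is used in \cite{GXY} for $p>1$.

For $p=q$ and $u=v>0$, the system becomes the equation $-\Delta u+Vu=u^{\frac{N+2}{N-2}}$. Benci and Cerami \cite{BC} solved it for $V$ small in $L^{N/2}$. For radial $V$ and $N\ge5$, Chen, Wei and Yan \cite{CWY} built infinitely many positive solutions from a local extremum of $r^2V(r)$, and V\'etois and Wang \cite{VW} treated local maxima for $N=4$. Peng, Wang and Yan \cite{PWY} allowed potentials $V(r,y'')$ and stable critical points of $r^2V$ of any type, for $N\ge5$. All of these multiplicity results follow Wei and Yan \cite{WY} in using the number of bubbles as the large parameter.

For systems, such constructions become harder as $p$ decreases, because the bubbles interact more strongly and their first component decays more slowly. Guo, Liu and Peng \cite{GLP} considered coefficients in front of the nonlinearities, with $p$ near $\frac{N+2}{N-2}$. Sign-changing solutions were found by Guo, Kim, Pistoia and Yan \cite{GKPY} for $V=0$, and by Guo and Xuanyuan \cite{GX} for a problem in a ball, with $7\le N\le11$ and part of the range $1<p<\frac N{N-2}$. The work closest to ours is that of Guo, Xuanyuan and Yuan \cite{GXY}. They proved that a stable critical point of $r^2V$ yields infinitely many solutions of \eqref{main} if
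\[
N\ge6,\quad \tfrac N{N-2}<p<\tfrac{N+2}{N-2},\qquad\text{or}\qquad N=5,\quad 2<p<\tfrac73 .
\]
They expected an extension to $p\le\frac N{N-2}$ and left it open.

We use their hypothesis in the following slightly more general form. The condition in \cite{GXY} is the case where $D$ is a small ball around an isolated critical point.

\medskip
\noindent\textbf{(V):} There is a bounded open set $D$ with $\overline D\subset(0,\infty)\times\R^{N-2}$ such that $V>0$ on $\overline D$, $\nabla(r^2V)\ne0$ on $\pa D$, and $\deg\big(\nabla(r^2V(r,y'')),D,0\big)\neq0$.
\medskip

Our two main results together give the exact range of exponents.

\begin{thm}\label{T1}
Let $N\ge4$ and $p\ge\frac4{N-2}$. If $V$ satisfies \textup{(V)}, then \eqref{main} has infinitely many positive solutions of finite energy, and their energies are unbounded. If $p>1$, these solutions belong to $X$.
\end{thm}

\begin{thm}\label{T2}
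Let $N=3$, or let $N\geq4$ and $p<\frac4{N-2}$. There is a smooth radial potential $V$, with $\frac12\le V\le2$ and $V=1$ outside a compact set, such that
\begin{itemize}
\item[(i)] $r^2V(r,y'')$ has a nondegenerate critical point with $r>0$, so that \textup{(V)} holds;
\item[(ii)] \eqref{main} has no positive solution of finite energy.
\end{itemize}
\end{thm}

Thus, for $N\ge6$, the conclusion of \cite{GXY} holds for all $p,q>1$. It also holds for $p=1$, and for some $p<1$ when $N\geq7$. For $N=5$ positive solutions are obtained for $p\ge\frac43$, and for $1<p<\frac43$ the expected extension is false for positive solutions. For $N=4$ the threshold is $p=2$. We do not decide whether (V) produces sign-changing solutions below the threshold; see Remark \ref{R}.

For radial potentials the hypothesis on $V$ is optimal as well.

\begin{cor}\label{C1}
Let $N\ge4$, $p\ge\frac4{N-2}$, and let $V=V(|y|)\not\equiv0$. If $r^2V(r)$ is nondecreasing, then \eqref{main} has no positive solution of finite energy. Otherwise it has infinitely many.
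\end{cor}

To describe the solutions, put
\[
\alpha=\frac N{q+1},\qquad\beta=\frac N{p+1},\qquad\kappa=\min\{N-2,\ p(N-2)-2\}.
\]
Then
\begin{equation}\label{alg}
\alpha\le\beta,\quad\alpha+\beta=N-2,\quad p\beta=\alpha+2,\quad q\alpha=\beta+2,\quad p(N-2)-2=(p+1)\alpha .
\end{equation}
The assumption on $(N,p)$ in Theorem \ref{T1} says precisely that $\kappa\ge2$. Let $(U,W)$ be the positive radial ground state of
\begin{equation}\label{LE}
-\Delta U=W^p,\qquad-\Delta W=U^q\qquad\text{in }\R^N
\end{equation}
with $U(0)=1$, and let $(U_{z,\lambda},W_{z,\lambda})(y)=\big(\lambda^\alpha U(\lambda(y-z)),\lambda^\beta W(\lambda(y-z))\big)$. Theorem \ref{T1} follows from the next result.

\begin{thm}\label{T3}
Under the assumptions of Theorem \ref{T1}, for every large integer $m$ there are $(\bar r_m,\bar y''_m)\in D$, $\lambda_m>0$ and a positive solution $(u_m,v_m)$ of \eqref{main} of finite energy, belonging to $X$ if $p>1$, with the following properties. Let $z_j=(\bar r_m\cos\frac{2\pi j}m,\bar r_m\sin\frac{2\pi j}m,\bar y_m'')$. As $m\to\infty$,
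\begin{gather*}
\lambda_m^{-\alpha}\Big\|u_m-\sum_{j=1}^mU_{z_j,\lambda_m}\Big\|_{L^\infty}+\lambda_m^{-\beta}\Big\|v_m-\sum_{j=1}^mW_{z_j,\lambda_m}\Big\|_{L^\infty}\to0,\\
\nabla(r^2V)(\bar r_m,\bar y_m'')\to0,\qquad \frac{I(u_m,v_m)}m\to\frac2N\int_{\R^N}U^{q+1}.
\end{gather*}
Moreover,
\[
\begin{cases}
\lambda_m\asymp m^{\frac\kappa{\kappa-2}}&\text{if }\kappa>2,\ p\ne\frac N{N-2},\\
\lambda_m\asymp m^{\frac{N-2}{N-4}}(\log m)^{\frac1{N-4}}&\text{if }\kappa>2,\ p=\frac N{N-2},\\
\log\lambda_m\asymp m^2&\text{if }\kappa=2 .
\end{cases}
\]
\end{thm}

Let us explain the proofs. Our unknown is the part of the density $-\Delta v+Vv$ that belongs to one bubble. We recover $v$, and then $u$, by applying the Green operator. Densities are the variables of the dual method \cite{HMV}, and solving for $u$ in terms of $v$ is in the spirit of the nonlinear projection of Kim and Pistoia \cite{KP}, used also in \cite{GKPY,GX,GXY}. The new point is that the resulting fixed point map acts on a space independent of $m$, gains decay, and converges uniformly to the corresponding map for \eqref{LE}. Hence only the limit map has to be linearized, and no rate is needed for the error.

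As in \cite{PWY,GXY}, local Pohozaev identities locate the bubbles. We use one more identity to find $\lambda$. It is written at the scale of the distance between neighboring bubbles and is evaluated through the regular part of a singular limit, as in blow-up analysis \cite{LZ}. All these identities require only a relative error $o(1)$. A single Leray--Schauder degree argument then determines the correction and the parameters together.

Theorem \ref{T2} says that the Pohozaev obstruction survives certain perturbations of $V$ when $\kappa<2$. A phenomenon of this kind was found by Druet and Laurain \cite{DL} for the scalar equation in three-dimensional domains, by blow-up analysis. Our argument is direct: when $\kappa<2$, the weak Harnack inequality controls the product $uv$ in some $L^s_{\rm loc}$ with $s>1$.

Section 2 contains the reduction, and Section 3 the proof of Theorem \ref{T3}. Theorem \ref{T2} and Corollary \ref{C1} are proved in Section 4. The appendices contain the facts quoted about the ground state (A), the estimates for the approximate solution (B), the expansion of the Pohozaev quantities (C), and some elementary estimates (D).

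We write $\br x=1+|x|$ and $B_R=B_R(0)$. The fundamental solution of $-\Delta$ is $\Gamma(x)=\omega_N^{-1}|x|^{2-N}$, where $\omega_N=(N-2)|\mathbb S^{N-1}|$. We fix a radial $\eta\in C_c^\infty(B_{1/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/8}$. Constants $C,c>0$ do not depend on $m$ or on the parameters $(t,P)$ introduced below, and all terms $o(1)$ are uniform in these parameters. The notation $f\asymp g$ means $cf\le g\le Cf$.

\section{Finite Dimensional Reduction}

In Sections 2 and 3 and in Appendices B and C we assume $\kappa\ge2$. We write $U(L)$ for the value of $U$ on $\{|x|=L\}$. Define
\[
A(L)=\int_{B_L}UW,\qquad
h(L)=\begin{cases}
L^{\kappa-2}&\text{if }\kappa>2,\ p\ne\frac N{N-2},\\
L^{N-4}/\log L&\text{if }\kappa>2,\ p=\frac N{N-2},\\
\log L&\text{if }\kappa=2 .
\end{cases}
\]
By Lemma \ref{A1}, $A(L)$ converges if $\kappa>2$. If $\kappa=2$, it is asymptotic to a multiple of $\log L$, except that it is asymptotic to a multiple of $\log^2L$ when $(N,p)=(4,2)$. In all cases $A(L)/(L^2U(L)h(L))$ has a finite positive limit as $L\to\infty$.

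Let $0<t_0<t_1$ be constants, to be chosen in Section 3, and put $\Lambda=[t_0,t_1]\times\overline D$. For large $m$ and $(t,P)\in\Lambda$, with $P=(\bar r,\bar y'')$, define the large numbers $L$ and $\lambda$ by
\begin{equation}\label{par}
h(L)=tm^2,\qquad\lambda=\frac{mL}{2\pi\bar r}.
\end{equation}
They depend continuously on $(t,P)$. There is $C_*=C_*(N,p)>0$ such that, as $m\to\infty$,
\begin{equation}\label{bal}
\lambda^{-2}A(L)=(C_*t\bar r^2+o(1))\,U(L),\qquad L^2U(L)=o(A(L)),\qquad L/\lambda\to0 .
\end{equation}

We work in the variable $x$ given by $y=\bar y+x/\lambda$, where $\bar y=(\bar r,0,\bar y'')$. Put $\tV(x)=\lambda^{-2}V(\bar y+x/\lambda)$, and let $G$ be the Green operator of $-\Delta+\tV$ (see Appendix D). If
\begin{equation}\label{scaled}
-\Delta u+\tV u=v^p,\qquad-\Delta v+\tV v=u^q,\qquad u,v>0,
\end{equation}
then $(\lambda^\alpha u,\lambda^\beta v)$, regarded as a function of $y$, solves \eqref{main}.

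For integers $-\frac m2<j\le\frac m2$, let $T_j$ be the rotation by $\frac{2\pi j}m$ around the axis $\{y'=0\}$, written in the variable $x$. The centers of the bubbles are the points $\xi_j=T_j(0)$. They satisfy
\begin{equation}\label{centers}
\xi_0=0,\qquad\tfrac2\pi|j|L\le|\xi_j|\le|j|L,\qquad\xi_j/L\to je_2\ \text{ for each fixed }j .
\end{equation}
Set
\[
s_j(x)=\br{x-\xi_j},\qquad\rho(x)=\min_js_j(x),\qquad\Sigma(x)=\sum_jW(x-\xi_j).
\]
By Lemma \ref{B2} there is $\sigma=\sigma(N,p)>0$ such that
\begin{equation}\label{gain}
(\Gamma*\Sigma^p)^q\le C\sum_js_j^{-N-2\sigma},\qquad U^q\le C\br x^{-N-2\sigma}.
\end{equation}
Let $\cY$ be the Banach space of continuous functions $g$ on $\R^N$ that are even in $x_2$ and satisfy
\[
\|g\|_*=\sup_{x}\br x^{N+\sigma}|g(x)|<\infty .
\]
To $g\in\cY$ and $(t,P)\in\Lambda$ we associate the functions
\begin{equation}\label{uv}
f=\sum_jg\circ T_j^{-1},\qquad v=Gf,\qquad u=G(v_+^p).
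\end{equation}
They are even in $x_2$ and invariant under every $T_j$. By \eqref{green} and \eqref{conv},
\begin{equation}\label{basic}
|f|\le\|g\|_*\sum_js_j^{-N-\sigma},\qquad|v|\le C\|g\|_*\Sigma,\qquad0\le u\le C\|g\|_*^p\,\Gamma*\Sigma^p .
\end{equation}
Finally, define
\[
\chi=\frac{s_0^{-N-2\sigma}}{\sum_js_j^{-N-2\sigma}},\qquad\cF_m(g)=\chi u^q,\qquad\cF(g)=\big(\Gamma*(\Gamma*g)_+^p\big)^q .
\]
Note that $\sum_j\chi\circ T_j^{-1}=1$. Hence $g=\cF_m(g)$ implies $f=u^q$, and a nonzero fixed point of $\cF_m$ gives a solution of \eqref{scaled}. Note also that $\cF(U^q)=U^q$.

\begin{lemma}\label{L1}
\textup{(i)} For fixed large $m$, both $(u,v)\in C^1_{\rm loc}$ and $\cF_m(g)\in\cY$ depend continuously on $(g,t,P)$. The map $(g,t,P)\mapsto\cF_m(g)$ sends bounded sets to relatively compact sets.

\textup{(ii)} As $m\to\infty$, $\|\cF_m(g)-\cF(g)\|_*\to0$ uniformly for $g$ in bounded subsets of $\cY$. If in addition $\|g-U^q\|_*\to0$, then $(u,v)\to(U,W)$ in $C^1_{\rm loc}(\R^N)$.
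\end{lemma}

\begin{proof}
Let $g$ stay in a bounded set. By \eqref{gain} and \eqref{basic},
\[
0\le\cF_m(g),\ \cF(g)\le C\br x^{-N-2\sigma}.
\]
This decay is faster than that required by the norm. So it suffices to prove convergence and compactness in $C^0_{\rm loc}$. By \eqref{sumtau}, the functions $f,u,v$ are uniformly bounded. Thus $u$ and $v$ are bounded in $C^{1,1/2}_{\rm loc}$, which gives the compactness in (i).

For fixed $m$, the functions $u$ and $v$ tend to zero at infinity uniformly, and $f$ and $\tV$ depend continuously on $(g,t,P)$ in $C^0_{\rm loc}$. Decaying solutions of $-\Delta v+\tV v=f$ are unique by the maximum principle. This gives the continuity of $v$, and then that of $u$.

For (ii), \eqref{green} shows that $G(x,x')/\Gamma(x-x')\to1$ locally uniformly. Also $\sum_{j\ne0}W(x-\xi_j)\le CL^{2-N}$ on compact sets. Hence $v-\Gamma*g\to0$ locally uniformly. By \eqref{loc}, for $x$ in a fixed compact set,
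\[
G\big(v_+^p\one_{\R^N\setminus B_M}\big)(x)\le C\,\Gamma*\big(W^p\one_{\R^N\setminus B_M}\big)(x)+CU(L),
\]
and this is small when $M$ and $m$ are large. It follows that $u-\Gamma*(\Gamma*g)_+^p\to0$ locally uniformly. All these limits are uniform in $g$. Since $\chi\to1$ locally uniformly, (ii) follows.
\end{proof}

We now linearize the limit map. Put $J=\{0,1,3,\dots,N\}$ and
\[
\Psi_0=x\cdot\nabla U+\alpha U,\qquad\Psi_l=\pa_lU\ \ (l\ge1),\qquad\zeta_l=\eta\Psi_l .
\]
By parity,
\begin{equation}\label{orth}
\int\zeta_l\Psi_k=a_l\delta_{lk}\quad\text{with }a_l>0\qquad(k,l\in J).
\end{equation}
Let $\cK\phi=qU^{q-1}\,\Gamma*(pW^{p-1}\,\Gamma*\phi)$.

\begin{lemma}\label{L2}
The operator $\cK$ is compact on $\cY$, and for small $\|\phi\|_*$,
\begin{equation}\label{taylor}
\|\cF(U^q+\phi)-U^q-\cK\phi\|_*\le C\|\phi\|_*^2 .
\end{equation}
There is a closed subspace $E\subset\cY$ such that $(\phi,(c_l))\mapsto\phi-\cK\phi-\sum_{l\in J}c_l\zeta_l$ is an isomorphism from $E\times\R^N$ onto $\cY$.
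\end{lemma}

\begin{proof}
Let $\Phi=\Gamma*\phi$ and $\Psi=\Gamma*(pW^{p-1}\Phi)$. Then $|\Phi|\le C\|\phi\|_*W$ and $|\Psi|\le C\|\phi\|_*U$. So $|\cK\phi|\le C\|\phi\|_*U^q$, and compactness follows as in Lemma \ref{L1}. For small $\|\phi\|_*$ and any $p>0$,
\[
(W+\Phi)^p=W^p+pW^{p-1}\Phi+O(\|\phi\|_*^2W^p).
\]
Therefore $\Gamma*(W+\Phi)^p=U+\Psi+O(\|\phi\|_*^2U)$. Taking the $q$-th power gives \eqref{taylor}.

If $\phi=\cK\phi$, then $(\Psi,\Phi)$ solves \eqref{lin} and, by the bounds above, lies in the space of Lemma \ref{A2}. Conversely, \eqref{newton2} and Liouville's theorem show that each $U^{q-1}\Psi_l$, $l\in J$, belongs to $\cY$ and is fixed by $\cK$. Evenness in $x_2$ excludes $l=2$. Hence $\ker(\mathrm{Id}-\cK)$ has dimension $N$, and the range of $\mathrm{Id}-\cK$ has codimension $N$. Fubini's theorem and \eqref{lin} give $\int\Psi_l\,\cK\phi=\int\Psi_l\phi$. So the range is annihilated by the $\Psi_l$, and by \eqref{orth} the $\zeta_l$ span a complement of it. Take for $E$ any closed complement of the kernel.
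\end{proof}

\begin{prop}\label{P1}
For large $m$ there are numbers $\eps_m>0$ with $\eps_m\to0$, and continuous compact maps
\[
\cS_m:\cO_m:=\{\phi\in E:\|\phi\|_*\le\eps_m\}\times\Lambda\to E,\qquad\|\cS_m\|_*\le\eps_m/2,
\]
with the following property. If $\phi=\cS_m(\phi,t,P)$, then the pair $(u,v)$ associated with $g=U^q+\phi$ satisfies, for some real numbers $c_l$,
\begin{equation}\label{proj}
-\Delta u+\tV u=v_+^p,\qquad-\Delta v+\tV v=u^q+\sum_j\sum_{l\in J}c_l\,\zeta_l\circ T_j^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $\cS:\cY\to E$ be the first component of the inverse of the isomorphism in Lemma \ref{L2}. Define
\[
\cS_m(\phi,t,P)=\cS\big(\cF_m(U^q+\phi)-U^q-\cK\phi\big).
\]
Let $\delta_m$ be the supremum of $\|\cF_m(g)-\cF(g)\|_*$ over $\|g-U^q\|_*\le1$ and $(t,P)\in\Lambda$. Put $\eps_m=\delta_m^{1/2}+1/m$, which tends to zero by Lemma \ref{L1}. By \eqref{taylor}, $\|\cS_m\|_*\le C(\delta_m+\eps_m^2)\le\eps_m/2$ for large $m$. If $\phi=\cS_m(\phi,t,P)$, then $g=\chi u^q+\sum_lc_l\zeta_l$ for some $c_l$. Composing with $T_j^{-1}$ and summing over $j$ gives \eqref{proj}.
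\end{proof}

From now on, $(u,v)$ denotes the pair \eqref{uv} associated with $g=U^q+\phi$, where $(\phi,t,P)\in\cO_m$.

\section{Proof of the Existence Result}

We first record the Rellich--Pohozaev identity (compare \cite{Mi}) in a form adapted to \eqref{hyp}. For $Z\in C_c^\infty(\R^N;\R^N)$, put $\mathcal D_Z^kw=Z\cdot\nabla w+\frac{\dv Z}{k+1}w$ and
\[
Q_Z(u,v)=\int\Big[\Big(DZ+DZ^T-\tfrac2N(\dv Z)\,\mathrm{Id}\Big)\nabla u\cdot\nabla v+\nabla\dv Z\cdot\Big(\frac{v\nabla u}{p+1}+\frac{u\nabla v}{q+1}\Big)\Big].
\]
The integrand vanishes on any open set where $Z$ is the sum of a constant and a multiple of $x$. Integration by parts and \eqref{hyp} give, for all $u,v\in W^{2,2}_{\rm loc}$ and any $C^1$ potential $\tV$,
\begin{equation}\label{poho}
\begin{aligned}
&\int(-\Delta u+\tV u)\,\mathcal D^p_Zv+(-\Delta v+\tV v)\,\mathcal D_Z^qu\\
&\qquad=Q_Z(u,v)-\int\Big(Z\cdot\nabla\tV+\tfrac2N\tV\dv Z\Big)uv=:\cP(Z).
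\end{aligned}
\end{equation}
Moreover, for $w\in C^1$ and $k>0$,
\begin{equation}\label{cancel}
\int w_+^k\,\mathcal D_Z^kw=\frac1{k+1}\int\dv(w_+^{k+1}Z)=0 .
\end{equation}

Fix $\psi=\psi(|y'|,y'')\in C_c^\infty(\R^N)$ equal to $1$ near $\{y:(|y'|,y'')\in\overline D\}$. We use the $N$ vector fields
\[
Z_0(x)=\eta(x/L)\,x,\qquad Z_l(x)=\lambda Y_l(\bar y+x/\lambda)\quad(l\in J\setminus\{0\}),
\]
where $Y_1(y)=\psi(y)(y',y''-\bar y'')$ and $Y_l(y)=\psi(y)e_l$ for $3\le l\le N$.

\begin{prop}\label{P2}
Let $m$ be large. If \eqref{proj} holds and $\cP(Z_k)=0$ for all $k\in J$, then all $c_l$ vanish.
\end{prop}

\begin{proof}
By \eqref{proj}, \eqref{poho} and \eqref{cancel},
\[
\cP(Z_k)=\sum_j\sum_lc_l\int(\zeta_l\circ T_j^{-1})\,\mathcal D^q_{Z_k}u .
\]
For $k=0$ only $j=0$ contributes. For $k\ne0$ the $m$ terms of the sum over $j$ are equal by symmetry. On $B_{1/4}$ we have $Z_0=x$, $Z_1=\lambda\bar re_1+x$ and $Z_k=\lambda e_k$ for $k\ge3$. Also $u\to U$ in $C^1(B_{1/4})$ by Lemma \ref{L1}. After dividing by $1$, $m\lambda\bar r$ or $m\lambda$ respectively, the equations $\cP(Z_k)=0$ read
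\[
\sum_{l\in J}c_l\Big(\int\zeta_l\Psi_k+o(1)\Big)=0,\qquad k\in J .
\]
By \eqref{orth}, the matrix of this system is invertible.
\end{proof}

The next proposition is proved in Appendix C. It does not use \eqref{proj}.

\begin{prop}\label{P3}
There is $Q_*=Q_*(N,p)>0$ such that, uniformly on $\cO_m$ as $m\to\infty$,
\begin{align*}
\cP(Z_0)&=-U(L)\big(2C_*t\,\bar r^2V(P)-Q_*+o(1)\big),\\
\cP(Z_1)&=-m\lambda^{-2}A(L)\,\bar r^{-1}\big(\pa_r(r^2V)(P)+o(1)\big),\\
\cP(Z_l)&=-m\lambda^{-2}A(L)\,\bar r^{-2}\big(\pa_{y_l}(r^2V)(P)+o(1)\big),\qquad3\le l\le N .
\end{align*}
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
\textbf{The degree argument.} Choose $t_0,t_1$ so that
\[
2C_*t_0\max_{\overline D}r^2V<Q_*<2C_*t_1\min_{\overline D}r^2V,
\]
and let
\[
\Pi(t,P)=\big(2C_*t\,\bar r^2V(P)-Q_*,\ \nabla(r^2V)(P)\big).
\]
The first component is negative at $t=t_0$ and positive at $t=t_1$. So $\Pi\ne0$ on the boundary of $(t_0,t_1)\times D$, and deforming this component linearly to $t-\frac{t_0+t_1}2$ gives
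\[
\deg\big(\Pi,(t_0,t_1)\times D,0\big)=\deg\big(\nabla(r^2V),D,0\big)\ne0 .
\]
Let $\Pi_m:\cO_m\to\R^N$ be the vector whose entries are the $\cP(Z_l)$, each divided by the factor in front of its parenthesis in Proposition \ref{P3}. It is continuous by Lemma \ref{L1}, and $\sup_{\cO_m}|\Pi_m-\Pi|\to0$. For $0\le s\le1$, the map
\[
(\phi,t,P)\mapsto\big(\phi-s\,\cS_m(\phi,t,P),\ s\,\Pi_m(\phi,t,P)+(1-s)\Pi(t,P)\big)
\]
is a compact perturbation of the identity of $E\times\R^N$. Its first component is nonzero when $\|\phi\|_*=\eps_m$. For large $m$, its second component is nonzero when $(t,P)$ lies on the boundary of $(t_0,t_1)\times D$. The Leray--Schauder degree is nonzero at $s=0$, so there is a zero at $s=1$.

At this zero, Propositions \ref{P1} and \ref{P2} give $f=u^q\geq0$. Since $f\not\equiv0$, we get $v>0$ and $u>0$. Thus $(u,v)$ is a classical solution of \eqref{scaled}. We let $(u_m,v_m)$ be the corresponding solution of \eqref{main}.

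\textbf{The profile.} From $\Pi_m=0$ we get $\nabla(r^2V)(P)\to0$. The size of $\lambda$ follows from \eqref{par}. By \eqref{gain}, \eqref{basic} and \eqref{sumtau}, the functions $u$, $v$, $\sum_jU(\cdot-\xi_j)$ and $\Sigma$ are bounded by $C\rho^{-c}$. Together with Lemma \ref{L1}(ii) and symmetry, this gives the $L^\infty$ statement. By dominated convergence,
\begin{equation}\label{en}
\int u^{q+1}=\int fu=m\int gu=m\Big(\int U^{q+1}+o(1)\Big).
\end{equation}

\textbf{Integrability.} Now fix $m$, and allow constants to depend on it. Then $v\le CW$ and $u\le CU$, so $v\in L^{p+1}$ and $u\in L^{q+1}$. By \eqref{green},
\[
\int\tV v=\int f\,G\tV\le\int f<\infty .
\]
Hence $\tV uv$ and $\tV v^2$ are integrable, and $\Delta v\in L^1\cap L^\infty$. The last fact gives $\nabla v\in L^s$ for all $s>\frac N{N-1}$. Since $W^p\le CU$, gradient estimates on unit balls give $|\nabla u|\le CU$, so $\nabla u\in L^{s}$ for all $s>\frac N2$. Therefore $|\nabla u||\nabla v|\in L^1$, and the solution has finite energy. Lemma \ref{L3} below and \eqref{en} give the limit of $I(u_m,v_m)/m$.

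Finally let $p>1$, and put $k=\frac{p+1}p<2$. Test the first equation with the compactly supported function $(u^{1/p}-\eps)_+$ and let $\eps\to0$. This gives
\[
\int\tV u^k\le\int v^pu^{1/p}\le C\int W^pU^{1/p}.
\]
The last integral is clearly finite if $p\ge\frac N{N-2}$. Otherwise it is finite because $p(N-2)+\frac\kappa p=N+\kappa-\frac2p>N$. Since $u$ and $\tV$ are bounded, we obtain $\tV u^2\in L^1$ and $\Delta u\in L^k$. The Calder\'on--Zygmund estimate now shows that $(u_m,v_m)\in X$.
\end{proof}

\section{Nonexistence and Radial Potentials}

In this section $N\ge3$, the pair $(p,q)$ is any point of \eqref{hyp} with $p\le q$, and $G$ is the Green operator of $-\Delta+V$.

\begin{lemma}\label{L3}
Let $(u,v)$ be a positive solution of \eqref{main} of finite energy. Then $u=G(v^p)$, $v=G(u^q)$, $I(u,v)=\frac2N\int u^{q+1}$, and
\begin{equation}\label{obstr}
\lim_{R\to\infty}\int\eta(y/R)\,(2V+y\cdot\nabla V)\,uv=0 .
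\end{equation}
\end{lemma}

\begin{proof}
The maximum principle on balls gives $u\ge G(v^p)$. The difference is nonnegative, subharmonic and in $L^{q+1}$, so it vanishes. Likewise $v=G(u^q)$. By the symmetry of $G$, $\int v^{p+1}=\int u^{q+1}$.

Let $\varphi\in C_c^\infty(\R^N)$ be constant near $0$, and put $\varphi_R=\varphi(\cdot/R)$. As $R\to\infty$,
\begin{align*}
\int(v\nabla u+u\nabla v)\cdot\nabla\varphi_R&=-\int uv\,\Delta\varphi_R\to0,\\
\int(v\nabla u-u\nabla v)\cdot\nabla\varphi_R&=\int\varphi_R\,(v^{p+1}-u^{q+1})\to0 .
\end{align*}
The first limit follows from H\"older's inequality on annuli and \eqref{hyp}. Hence
\begin{equation}\label{flux}
\int v\nabla u\cdot\nabla\varphi_R\to0,\qquad\int u\nabla v\cdot\nabla\varphi_R\to0 .
\end{equation}
Testing the first equation with $\eta(y/R)v$ gives $\int(\nabla u\cdot\nabla v+Vuv)=\int v^{p+1}$, and the value of $I$ follows.

Next apply \eqref{poho} with the potential $V$ and $Z=\eta(y/R)y$. The left side is zero by \eqref{cancel}. We have $Q_Z(u,v)\to0$, by the integrability of $|\nabla u||\nabla v|$ and by \eqref{flux} with $\varphi=\dv(\eta(y)y)$. The remaining term differs from the integral in \eqref{obstr} by $O(\int_{|y|>R/8}Vuv)$, which tends to zero.
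\end{proof}

\begin{lemma}\label{L4}
Let $\kappa<2$. There are $s>1$ and $C>0$, depending only on $N$ and $p$, such that if $0\le V\le2$, then every positive solution of finite energy satisfies
\[
\|uv\|_{L^s(B_2)}\le C\,\inf_{B_2}u\ \inf_{B_2}v .
\]
\end{lemma}

\begin{proof}
Both $u$ and $v$ are positive supersolutions of $-\Delta+2$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, for $1\le k<\frac N{N-2}$,
\begin{equation}\label{wh}
\|u\|_{L^k(B_4)}\le C_k\inf_{B_2}u,\qquad\|v\|_{L^k(B_4)}\le C_k\inf_{B_2}v .
\end{equation}
If $N=3$, we take $k=\frac52$ and $s=\frac54$.

Let $N\ge4$, so that $\frac2{N-2}<p<\frac4{N-2}\leq\frac N{N-2}$. Take $k$ close to $\frac N{N-2}$, so that $1<\frac kp<\frac N2$, and define $l$ by $\frac1l=\frac pk-\frac2N$. Write $u=u_1+u_2$ with $u_1=G(v^p\one_{B_4})$. The Hardy--Littlewood--Sobolev inequality and \eqref{wh} give
\[
\|u_1\|_{L^l}\le C\|v\|_{L^k(B_4)}^p\le C\big(\inf_{B_2}v\big)^p\le C\inf_{B_2}u .
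\]
In the last step we used $u\ge G(v^p\one_{B_2})$ and the lower bound in \eqref{green}. The function $u_2$ is nonnegative and solves $-\Delta u_2+Vu_2=0$ in $B_4$. By Harnack's inequality, $\sup_{B_2}u_2\le C\inf_{B_2}u$. Thus $\|u\|_{L^l(B_2)}\le C\inf_{B_2}u$. As $k\uparrow\frac N{N-2}$,
\[
\frac1s:=\frac1k+\frac1l\ \to\ 1+\frac{p(N-2)-4}N<1 .
\]
H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Choose $\vartheta\in C_c^\infty(-1,1)$ such that $2+\vartheta'$ has a simple zero. For small $\eps>0$, let
\[
V(y)=1+\eps\,\vartheta(\varsigma),\qquad\varsigma=\frac{|y|-1}\eps .
\]
Then $\frac12\le V\le2$, and
\[
w:=2V+y\cdot\nabla V=2+2\eps\vartheta(\varsigma)+(1+\eps\varsigma)\vartheta'(\varsigma).
\]
By the implicit function theorem, the radial function $w$ has a simple zero $r_0$ near $1$. The point $(r_0,0)$ is a critical point of $r^2V(r,y'')$. The Hessian there is diagonal, with entries $r_0w'(r_0)\neq0$ and $-2V(r_0)\ne0$. This proves (i).

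Outside the shell $S_\eps=\{||y|-1|<\eps\}$ we have $w=2$. Inside it, $|w|\le C$ with $C$ independent of $\eps$. If $(u,v)$ is a positive solution of finite energy, then Lemma \ref{L4} gives, for all large $R$,
\[
\int\eta(y/R)\,w\,uv\ge2\int_{B_{1/2}}uv-C\int_{S_\eps}uv\ge\big(2|B_{1/2}|-C\eps^{1-1/s}\big)\inf_{B_2}u\ \inf_{B_2}v .
\]
For $\eps$ small, depending only on $N$, $p$ and $\vartheta$, this contradicts \eqref{obstr}.
\end{proof}

\begin{rem}\label{R}
The potential just constructed also excludes solutions that are almost nonnegative. Let $(u,v)$ be any solution of finite energy. Kato's inequality gives $u_-\le\Gamma*v_-^p$ and $v_-\le\Gamma*u_-^q$. Hence $\|u_-\|_{L^{q+1}}\le C\|u_-\|_{L^{q+1}}^{pq}$. Since $pq>1$, either $u,v\ge0$ or $\|u_-\|_{L^{q+1}}\ge c(N,p)>0$. So for this potential, no nontrivial solution has its first component within distance less than $c(N,p)$ in $L^{q+1}$ of a sum of positive bubbles. We make no claim about solutions with a larger negative part.
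\end{rem}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
Let $K(r)=r^2V(r)$. If $K'\ge0$, then $2V+y\cdot\nabla V=K'(|y|)/|y|$ is nonnegative and not identically zero. This is incompatible with \eqref{obstr}.

Otherwise $K'(r_2)<0$ for some $r_2>0$, and then $K(r_2)>0$. Since $K(0)=0$, there is $r_1\in(0,r_2)$ with $K'(r_1)>0$ and $K>0$ on $[r_1,r_2]$. For small $\eps>0$ we can shrink this interval so that $K'(r_1)=\eps$, $K'(r_2)=-\eps$ and $|K'|\le\eps$ on $[r_1,r_2]$. Then $V'=r^{-2}(K'-2K/r)<0$ there. Let $D=(r_1,r_2)\times\{|y''|<\delta\}$ with $\delta$ small. The gradient of $r^2V(\sqrt{r^2+|y''|^2})$ points strictly into $D$ on every face of $\pa D$. Its degree is therefore $(-1)^{N-1}$, and Theorem \ref{T1} applies.
\end{proof}

\appendix

\section{Asymptotics and Non-degeneracy of the Ground State}

A positive, radially decreasing ground state of \eqref{LE} exists for every $(p,q)$ on \eqref{hyp} by \cite{Li}, and it is unique up to scaling by \cite{HV}.

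\begin{lemma}[Hulshof and van der Vorst {\cite[Theorem 2]{HV}}]\label{A1}
There are $a,b>0$ such that, as $r\to\infty$,
\[
W(r)\sim b\,r^{2-N},\qquad
U(r)\sim\begin{cases}a\,r^{-\kappa}&\text{if }p\ne\frac N{N-2},\\ a\,r^{2-N}\log r&\text{if }p=\frac N{N-2}.\end{cases}
\]
\end{lemma}

\begin{lemma}[Frank, Kim and Pistoia {\cite[Theorem 1]{FKP}}]\label{A2}
Let $N\ge3$ and let $p,q>0$ satisfy \eqref{hyp}. The solutions in $\dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N)$ of
\begin{equation}\label{lin}
-\Delta\Psi=pW^{p-1}\Phi,\qquad-\Delta\Phi=qU^{q-1}\Psi
\end{equation}
are spanned by $(x\cdot\nabla U+\alpha U,\ x\cdot\nabla W+\beta W)$ and $(\pa_lU,\pa_lW)$, $1\le l\le N$.
\end{lemma}

By Lemma \ref{A1},
\begin{equation}\label{UL}
L^{2-p(N-2)}\le CU(L),\qquad\text{and}\qquad L^{2-p(N-2)}=o(U(L))\ \text{ if }p\ge\tfrac N{N-2}.
\end{equation}
We have $U=\Gamma*W^p$ and $W=\Gamma*U^q$. Newton's theorem gives
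\begin{equation}\label{newton}
\omega_N\,r^{N-2}U(r)=\int\min\{1,(r/|x|)^{N-2}\}\,W^p(x)\,dx,
\end{equation}
and a similar formula for $W$. In particular $r^{N-2}U$ and $r^{N-2}W$ are nondecreasing. Hence
\begin{equation}\label{newton2}
\br x|\nabla U|\le CU,\qquad\br x|\nabla W|\le CW,\qquad\int_{B_L}U\le CL^NU(L).
\end{equation}

\section{Estimates for the Approximate Solution}

We use the function $n(t)=\min\{m,1+t/L\}$ and the exponent $\tau$ of Lemma \ref{D1}. Put
\[
H(t)=n(t)^{p-1}t^{-p(N-2)},\qquad t\ge1 .
\]
By that lemma, $\Sigma\asymp n(\rho)\rho^{2-N}$, and $s_j\asymp\rho$ for at least $c\,n(\rho)$ indices $j$. Therefore
\begin{equation}\label{H}
\Sigma^p\le Cn(\rho)H(\rho)\le C\sum_jH(s_j).
\end{equation}

\begin{lemma}\label{B1}
There is $\gamma\in(0,1)$ such that the following estimates hold. Where $\rho\ge L/8$,
\begin{equation}\label{out}
\Sigma^p\le CL^{-2}U(L)(L/\rho)^{2+\gamma},\qquad\Gamma*\Sigma^p\le CU(L)(L/\rho)^\gamma .
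\end{equation}
For every Borel set $S$,
\begin{equation}\label{loc}
\Gamma*(\Sigma^p\one_S)\le C\,\Gamma*(W^p\one_{S\cap B_L})+CU(L)\qquad\text{in }B_{L/2}.
\end{equation}
For $M\ge2$,
\begin{equation}\label{far}
\int_{|x|>ML}|x|^{2-N}\Sigma^p\le CM^{-\gamma}U(L).
\end{equation}
\end{lemma}

\begin{proof}
We claim that, for a suitable $\gamma\in(0,1)$,
\[
H(t)\le CL^{-2}U(L)(L/t)^{3+\gamma}\qquad\text{for }t\ge L .
\]
There are three cases.
\begin{itemize}
\item If $p\le1$, then $H(t)\le t^{-p(N-2)}$ and $p(N-2)\ge4$. The claim follows from \eqref{UL}.
\item If $p>1$ and $(N,p)\ne(4,2)$, then $p(N-3)>2$. From $n(t)\le2t/L$ we get $H(t)\le CL^{-p(N-2)}(L/t)^{p(N-3)+1}$, and we use \eqref{UL} again.
\item If $(N,p)=(4,2)$, then $H(t)\le mt^{-4}$, and $m\le C\log L\le CL^2U(L)$ by \eqref{par}.
\end{itemize}
For $|x|<L$ we have $H(\br x)\le CW^p(x)$. Thus \eqref{H} gives
\begin{equation}\label{split}
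\Sigma^p(x)\le C\sum_j\Theta(x-\xi_j),\qquad\Theta=W^p\one_{B_L}+L^{-2}U(L)\br{x/L}^{-3-\gamma}.
\end{equation}
The potential $\Gamma*(W^p\one_{B_L})$ is at most $U$. By Newton's theorem, it is at most $U(L)(L/|x|)^{N-2}$ for $|x|\ge L$. Using \eqref{conv}, \eqref{UL} and $U(L/16)\le CU(L)$, we obtain
\begin{equation}\label{Theta}
\Theta\le CL^{-2}U(L)(L/|x|)^{3+\gamma},\qquad\Gamma*\Theta\le CU(L)(L/|x|)^{1+\gamma}\qquad\text{for }|x|\ge L/16 .
\end{equation}
Summing over $j$ by means of \eqref{sj} gives \eqref{out}.

If $|x|\le L/2$ and $j\ne0$, then $|x-\xi_j|\ge|j|L/8$. So the terms with $j\neq0$ in \eqref{split} contribute at most $CU(L)$ to $\Gamma*\Sigma^p(x)$. The same holds for the second part of $\Theta$ when $j=0$. This proves \eqref{loc}.

In \eqref{far}, the indices with $|\xi_j|\ge ML/2$ contribute at most $C\sum_{j}\Gamma*\Theta(\xi_j)\le CM^{-\gamma}U(L)$, the sum being over these indices. There are at most $CM$ other indices. For them $|x-\xi_j|\ge|x|/2$ in the domain of integration, so by \eqref{Theta} each contributes at most $CM^{-1-\gamma}U(L)$.
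\end{proof}

\begin{lemma}\label{B2}
There is $\sigma=\sigma(N,p)>0$ such that \eqref{gain} holds.
\end{lemma}

\begin{proof}
If $p\ge\frac N{N-2}$, then $q\kappa\ge N+2$. Otherwise \eqref{alg} gives
\begin{equation}\label{qk}
q\kappa=N+(pq-1)\alpha>N .
\end{equation}
This proves the bound for $U^q$. For the other bound, put $\delta=\alpha-\tau>0$.

\textbf{The case $p\ge1$.} As in \cite{WY}, H\"older's inequality and \eqref{sumtau} give
\[
\Big(\sum_js_j^{-d-\tau}\Big)^k\le C\sum_js_j^{-kd-\tau}\qquad(k\ge1,\ d>0).
\]
Fix $\delta'\in(\delta/q,\delta)$. Taking $k=p$ and $d=N-2-\tau=\beta+\delta$, and using $p\beta=\alpha+2$, we get
\[
\Sigma^p\le C\sum_js_j^{-2-\alpha-\delta'-\tau}.
\]
Since $\alpha+\delta'+\tau<2\alpha\le N-2$, \eqref{conv} yields $\Gamma*\Sigma^p\le C\sum_js_j^{-\alpha-\delta'-\tau}$. Now take $k=q$ and $d=\alpha+\delta'$. The resulting exponent is $q\alpha+q\delta'+\tau=N+q\delta'-\delta>N$, as required.

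\textbf{The case $p<1$.} The function $n(t)$ is nondecreasing and $n(t)/t$ is nonincreasing. Hence, for all $s,t\ge1$,
\[
H(t)\le H(s)\big[(s/t)^{p(N-2)}+(s/t)^{p(N-3)+1}\big].
\]
Both exponents lie in $(2,N)$. Taking $s=\br x$ and using \eqref{conv}, we get $\Gamma*H(\br\cdot)(x)\le C\br x^2H(\br x)$. By \eqref{H}, \eqref{sumk} and $p<1$,
\[
\Gamma*\Sigma^p\le C\sum_jn(s_j)^{p-1}s_j^{-\kappa}\le Cn(\rho)^{p-1}\sum_js_j^{-\kappa}\le Cn(\rho)^p\rho^{-\kappa}.
\]
Then \eqref{qk} and \eqref{sumtau} give
\[
(\Gamma*\Sigma^p)^q\le Cn(\rho)\rho^{-N}\big(n(\rho)\rho^{-\alpha}\big)^{pq-1}\le Cn(\rho)\rho^{-N-(pq-1)\delta}.
\]
We conclude by \eqref{sumk}.
\end{proof}

\section{Expansion of the Pohozaev Quantities}

All limits in this appendix are uniform on $\cO_m$ as $m\to\infty$. Define
\[
\cW(z)=b\sum_{j\in\Z}|z-je_2|^{2-N},\qquad
\cU=\begin{cases}a^{-1}\,\Gamma*\cW^p&\text{if }p<\frac N{N-2},\\ b^{-1}\cW&\text{if }p\ge\frac N{N-2}.\end{cases}
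\]
The series converges because $N\ge4$. The finiteness of $\cU$ off $\Z e_2$ follows from \eqref{far} and Fatou's lemma.

\begin{lemma}\label{CL1}
\textup{(i)} We have $v=(1+o(1))\Sigma$ uniformly in $B_{ML}$ for each fixed $M$, and $u=(1+o(1))\,\Gamma*\Sigma^p$ uniformly in $B_L$.

\textup{(ii)} We have $L^{N-2}v(L\,\cdot)\to\cW$ and $u(L\,\cdot)/U(L)\to\cU$ in $C^1_{\rm loc}(B_{1/2}\setminus\{0\})$.

\textup{(iii)} For each fixed $R$,
\[
\int_{B_{L/8}}uv=(1+o(1))A(L),\qquad\int_{B_{R\lambda}\setminus\bigcup_jB_{L/8}(\xi_j)}u|v|=o(mA(L)).
\]
\end{lemma}

\begin{proof}
(i) By \eqref{basic}, $\phi$ contributes $O(\eps_m\Sigma)$ to $v$. The rest of $v$ is $\sum_jG(U^q(\cdot-\xi_j))$, which is at most $\Sigma$. Fix $M'\ge4M$. By \eqref{green} and $L/\lambda\to0$, we have $G/\Gamma\to1$ uniformly at distances $O(L)$. Also $U^q\le CL^{-\sigma}\br x^{-N-\sigma}$ outside $B_L$. So for $|x|\le ML$ and $|j|\le M'$,
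\[
G(U^q(\cdot-\xi_j))(x)\ge(1-o(1))\,\Gamma*(U^q\one_{B_L})(x-\xi_j)\ge(1-o(1))\,W(x-\xi_j).
\]
The terms of $\Sigma(x)$ with $|j|>M'$ add up to at most $C(M')^{3-N}L^{2-N}\le C_M(M')^{3-N}\Sigma(x)$. Letting $M'\to\infty$ proves the first assertion.

It follows that $G(v_+^p\one_{B_{ML}})=(1+o(1))\,\Gamma*(\Sigma^p\one_{B_{ML}})$ in $B_L$. By \eqref{far}, the sources outside $B_{ML}$ contribute $O(M^{-\gamma}U(L))$ to both $u$ and $\Gamma*\Sigma^p$ there. Since $\Gamma*\Sigma^p\ge U\ge U(L)$ in $B_L$, the second assertion follows.

(ii) By \eqref{centers} and Lemma \ref{A1}, $L^{N-2}\Sigma(L\,\cdot)\to\cW$ locally uniformly off $\Z e_2$. Next,
\[
\frac{(\Gamma*\Sigma^p)(Lz)}{U(L)}=(\Gamma*\nu_m)(z),\qquad\nu_m=\frac{L^{2-p(N-2)}}{U(L)}\big(L^{N-2}\Sigma(L\,\cdot)\big)^p .
\]
By \eqref{far}, the part of $\nu_m$ outside $B_M$ contributes $O(M^{-\gamma})$ for $z\in B_1$. We shall use that
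\begin{equation}\label{near}
W\le\Sigma\le W+CL^{2-N}\ \text{ in }B_{L/2},\qquad\Sigma\le(1+C\eps)W\ \text{ in }B_{\eps L},
\end{equation}
for fixed $\eps\in(0,\frac14)$ and large $m$.

If $p<\frac N{N-2}$, then $\nu_m\to a^{-1}\cW^p$ locally uniformly off $\Z e_2$. The convergence also holds in $L^1_{\rm loc}$, because $\nu_m\le C|z-\xi_j/L|^{-p(N-2)}$ near $\xi_j/L$.

If $p\ge\frac N{N-2}$, then $\nu_m\to0$ locally uniformly off $\Z e_2$ by \eqref{UL}. By \eqref{newton} and \eqref{UL},
\[
\int_{B_{\eps L}}W^p=(\omega_N+o(1))L^{N-2}U(L).
\]
With \eqref{near}, this shows that $\nu_m$ has mass $\omega_N+O(\eps)+o(1)$ in each ball $B_\eps(\xi_j/L)$. So $\nu_m\rightharpoonup\omega_N\sum_j\delta_{je_2}$.

In both cases $\Gamma*\nu_m\to\cU$ locally uniformly in $B_{1/2}\setminus\{0\}$. By (i), the two convergences in (ii) hold in $C^0_{\rm loc}$. The rescaled functions have locally bounded Laplacians in $B_{1/2}\setminus\{0\}$, since $L^2\tV$, $L^Nf(L\,\cdot)$ and $\nu_m$ are locally bounded there. Hence the convergences hold in $C^1_{\rm loc}$.

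(iii) Use \eqref{near} in $B_{\eps L}$, and \eqref{loc} with $S=\R^N\setminus B_{\eps L}$. Together with \eqref{UL}, they give
\[
U\le\Gamma*\Sigma^p\le(1+C\eps)U+C_\eps U(L)\qquad\text{in }B_{L/2}.
\]
By \eqref{newton2} and \eqref{bal},
\[
\int_{B_L}\big(U(L)W+L^{2-N}U\big)+\int_{B_L\setminus B_{L/8}}UW\le CL^2U(L)=o(A(L)).
\]
These estimates, \eqref{near} and (i) prove the first assertion, on letting $m\to\infty$ and then $\eps\to0$.

For the second, the set $\{L/8\le\rho\le ML\}$ has measure at most $C_MmL^N$. On it $u|v|\le CU(L)L^{2-N}$ by \eqref{out}, so it contributes $o(mA(L))$. By \eqref{out} and \eqref{bal}, the rest contributes at most
\[
CM^{-\gamma}U(L)\sum_j\int_{B_{R\lambda}}s_j^{2-N}\le C_RM^{-\gamma}m\lambda^2U(L)\le C_RM^{-\gamma}mA(L).
\]
Let $M\to\infty$.
\end{proof}

Let $Z_*(z)=\eta(z)z$. The integrand of $Q_{Z_*}$ is supported in $\{\frac18\le|z|\le\frac14\}$, so we may define $Q_*=Q_{Z_*}(\cU,\cW)$.

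\begin{lemma}\label{CL2}
$Q_*>0$.
\end{lemma}

\begin{proof}
Write $\cW=\cW_0+\cW_1$ with $\cW_0=b|z|^{2-N}$. Then $\cW_1$ is positive and harmonic in $B_1$. Write $\cU=\cU_0+\cU_1$, where $\cU_0=|z|^{2-N}$ if $p\ge\frac N{N-2}$, and $\cU_0=a^{-1}\Gamma*\cW_0^p$ otherwise. In both cases $\cU_0$ is homogeneous of degree $-\kappa$. We claim that
\begin{equation}\label{reg}
\cU_1(\eps\,\cdot)\to\cU_1(0)>0\qquad\text{in }C^1_{\rm loc}(\R^N\setminus\{0\})\text{ as }\eps\to0 .
\end{equation}
This is clear if $p\ge\frac N{N-2}$. Otherwise $\cU_1=a^{-1}\Gamma*(\cW^p-\cW_0^p)$, and near the origin
\[
0<\cW^p-\cW_0^p\le C|z|^{-(p-1)(N-2)},\qquad(p-1)(N-2)<2 .
\]
So $\cU_1$ is continuous and positive at $0$, and the Laplacian of $\cU_1(\eps\,\cdot)$ tends to zero locally uniformly off $0$. This proves \eqref{reg}.

In $B_{1/2}\setminus\{0\}$, the function $\cW$ is harmonic and $-\Delta\cU$ is a constant multiple of $\cW^p$, possibly zero. By \eqref{poho} with zero potential and \eqref{cancel}, $Q_Z(\cU,\cW)=0$ for every $Z$ compactly supported in this set. Taking $Z=Z_*-\eps Z_*(\cdot/\eps)$ and rescaling, we get
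\[
Q_*=\eps^{N-2}Q_{Z_*}\big(\cU(\eps\,\cdot),\cW(\eps\,\cdot)\big),\qquad0<\eps<1 .
\]
The same argument applies to $(\cU_0,\cW_0)$. It gives $Q_{Z_*}(\cU_0,\cW_0)=\eps^{-\kappa}Q_{Z_*}(\cU_0,\cW_0)$, so this number is zero. By bilinearity,
\[
Q_*=Q_{Z_*}\big(\cU_1(\eps\,\cdot),\cW_0\big)+\eps^{N-2-\kappa}Q_{Z_*}\big(\cU_0,\cW_1(\eps\,\cdot)\big)+O(\eps^{N-2}).
\]
Since $\dv Z_*(0)=N$, we have
\[
Q_{Z_*}(1,|z|^{2-N})=\frac1{q+1}\int\nabla\dv Z_*\cdot\nabla|z|^{2-N}=\alpha\omega_N,
\]
and likewise $Q_{Z_*}(|z|^{2-N},1)=\beta\omega_N$. Letting $\eps\to0$ gives
\[
Q_*=\begin{cases}\alpha\omega_Nb\,\cU_1(0)&\text{if }p<\frac N{N-2},\\ \alpha\omega_Nb\,\cU_1(0)+\beta\omega_N\cW_1(0)&\text{if }p\ge\frac N{N-2},\end{cases}
\]
which is positive.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P3}]
\textbf{The field $Z_0$.} By scaling and Lemma \ref{CL1}(ii),
\[
Q_{Z_0}(u,v)=L^{N-2}Q_{Z_*}\big(u(L\,\cdot),v(L\,\cdot)\big)=U(L)(Q_*+o(1)).
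\]
The function $\lambda^2(Z_0\cdot\nabla\tV+\frac2N\tV\dv Z_0)$ is bounded, is supported in $B_{L/4}$, and equals $2V(P)+o(1)$ on $B_{L/8}$. By \eqref{out}, $\int_{B_{L/4}\setminus B_{L/8}}u|v|\le CL^2U(L)=o(A(L))$. So Lemma \ref{CL1}(iii) gives
\[
\cP(Z_0)=U(L)(Q_*+o(1))-\lambda^{-2}A(L)(2V(P)+o(1)).
\]
The first expansion now follows from \eqref{bal}.

\textbf{The fields $Z_l$, $l\ne0$.} The integrand of $Q_{Z_l}$ is supported in a region of measure $O(\lambda^N)$ on which $\rho\asymp\lambda$. Where $\rho\asymp\lambda$, \eqref{basic} and \eqref{out} give
\[
|v|+\lambda^2|f|\le Cm\lambda^{2-N},\qquad u+\lambda^2v_+^p\le Cm^{-\gamma}U(L).
\]
Since $\tV\le C\lambda^{-2}$, gradient estimates on balls of radius $c\lambda$ give the same bounds for $\lambda|\nabla v|$ and $\lambda|\nabla u|$ respectively. Also $|DZ_l|+\lambda|\nabla\dv Z_l|\le C$. Therefore, by \eqref{bal},
\[
|Q_{Z_l}(u,v)|\le Cm^{1-\gamma}U(L)=o\big(m\lambda^{-2}A(L)\big).
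\]
The other term of $\cP(Z_l)$ is $-\lambda^{-2}\int w_l(\bar y+x/\lambda)\,uv\,dx$, where $w_l=Y_l\cdot\nabla V+\frac2NV\dv Y_l$. The functions $w_l$ are rotation invariant, bounded and equicontinuous, with support in a fixed compact set. By Lemma \ref{CL1}(iii), symmetry and $L/\lambda\to0$, this term equals $-m\lambda^{-2}A(L)(w_l(\bar y)+o(1))$. Finally, $w_1(\bar y)=\bar r\,\pa_rV(P)+2V(P)$, and $w_l(\bar y)=\pa_{y_l}V(P)$ for $l\ge3$.
\end{proof}

\section{Some Technical Estimates}

We use two standard facts. The first is (see \cite{WY})
\begin{equation}\label{conv}
\Gamma*\br\cdot^{-k}\le C\br x^{2-k}\quad(2<k<N),\qquad\Gamma*\br\cdot^{-k}\le C\br x^{2-N}\quad(k>N).
\end{equation}
For the second, let $\mathsf V$ be continuous with $0\le\mathsf V\le\mu^2$. The Green function $G(x,x')$ of $-\Delta+\mathsf V$ is the increasing limit of the Dirichlet Green functions of balls. It is symmetric, and the maximum principle gives
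\begin{equation}\label{green}
\theta(\mu|x-x'|)\,\Gamma(x-x')\le G(x,x')\le\Gamma(x-x'),\qquad G\mathsf V\le1 .
\end{equation}
Here $\theta(|x|)\Gamma(x)$ is the fundamental solution of $-\Delta+1$, so $\theta$ is positive and continuous with $\theta(0)=1$. For $\mathsf V=\tV$ we may take $\mu=C/\lambda$.

\begin{lemma}\label{D1}
Let $\kappa\ge2$ and $n(t)=\min\{m,1+t/L\}$. If $\xi_0=0$ is a center nearest to $x$, then
\begin{equation}\label{sj}
s_j(x)\asymp\rho(x)+|j|L .
\end{equation}
For every $x$, we have $s_j\asymp\rho$ for at least $c\,n(\rho)$ indices $j$, and
\begin{equation}\label{sumk}
\sum_js_j^{-k}\asymp n(\rho)\rho^{-k}\qquad\text{for each }k>1 .
\end{equation}
Moreover, there is $\tau=\tau(N,p)\in(0,\min\{1,\alpha\})$ such that
\begin{equation}\label{sumtau}
n(\rho)\rho^{-\tau}\le C\sum_js_j^{-\tau}\le C .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may assume that $0$ is a nearest center. Then $\max\{\rho,|\xi_j|/2\}\le s_j\le\rho+|\xi_j|$, and \eqref{sj} follows from \eqref{centers}. The count of indices, \eqref{sumk} and the first inequality in \eqref{sumtau} follow from \eqref{sj}.

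Since $N\ge4$, we have $p\le3$. So \eqref{alg} gives $\alpha\ge\frac\kappa{p+1}\ge\frac\kappa4>1-\frac2\kappa$. Fix $\tau$ with $1-\frac2\kappa<\tau<\min\{1,\alpha\}$. By \eqref{par}, $m^2\le CL^{\kappa-2}$ if $\kappa>2$, and $m^2\le C\log L$ if $\kappa=2$. In either case $m^{1-\tau}\le CL^\tau$. Hence $\sum_js_j^{-\tau}\le1+Cm^{1-\tau}L^{-\tau}\le C$.
\end{proof}

\end{document}
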